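\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the density of Lipschitz functions\\
and of the equivalence of weak gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
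\maketitle

\begin{abstract}
We give a short proof of a theorem of Ambrosio, Gigli and Savar\'e: on a
complete and separable metric space with a locally finite measure, and for
$1<q<\infty$, the gradients defined by relaxation, by modulus and by test
plans agree, and Lipschitz functions are dense in energy. The proof
separates a point from a convex set in $L^1$ and lifts a segment of bounded
densities to a test plan.
\end{abstract}

\tableofcontents

\section{Introduction}

On a metric measure space $(X,\sfd,\mm)$ one can define the size of the
gradient of a function by approximation, or by looking at its oscillation
along curves. The first approach leads to Cheeger's gradient
$|\nabla f|_{C,q}$ \cite{Cheeger} and to the relaxed slope
$|\nabla f|_{*,q}$. The second leads to the gradient $|\nabla f|_{S,q}$ of
\cite{KM,Shan}, where exceptional curves are measured by the modulus, and to
$|\nabla f|_{w,q}$, where they are measured by test plans. Ambrosio, Gigli
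and Savar\'e proved in \cite{AGS13}, after the case $q=2$ in \cite{AGS14},
that for $1<q<\infty$ the four notions agree, without any doubling or
Poincar\'e hypothesis. In particular, whenever $f$ and $|\nabla f|_{w,q}$
belong to $L^q(X,\mm)$, there are Lipschitz functions $f_n$ with
\begin{equation}\label{eq:density}
f_n\to f,\qquad |\nabla f_n|\to|\nabla f|_{w,q},\qquad
\Lip_a(f_n)\to|\nabla f|_{w,q}\qquad\text{in }L^q(X,\mm).
\end{equation}
Here $|\nabla f_n|$ is the slope and $\Lip_a(f_n)$ the asymptotic Lipschitz
constant. The purpose of this note is to give a short proof of these facts,
for $(X,\sfd)$ complete and separable and $\mm$ locally finite. This covers
Theorems~7.3 and~7.4 of \cite{AGS13} and the extensions indicated in
\S\S8.2--8.3 there (we follow the numbering of the arXiv version).

Several proofs are known. The original one computes in two ways the
dissipation of an entropy along the $L^2$ gradient flow of the relaxed
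energy. It relies on locality and chain rules for relaxed slopes, a
nonlinear Laplacian, a maximum principle, the Hamilton--Jacobi inequality
and Lisini's superposition theorem. Savar\'e \cite{Savare} gave a proof by
duality, using the minimax theorem, conformal distances and a
compactification. Lu\v ci\'c and Pasqualetto \cite{LP} obtained a shorter
duality proof by embedding $X$ in a Banach space and applying Smirnov's
decomposition of normal currents to finite dimensional approximations. These
two arguments produce plans whose barycenter is in $L^p$, with $p$ dual to
$q$, and a further reparametrization argument is needed to reach test plans
(see \cite{ADS,Savare}). Eriksson-Bique \cite{EB} constructed the
approximations directly from discrete paths, also for $q=1$. His construction
starts from an upper gradient, so it identifies the first three notions; the
fourth is then reached through the duality between modulus and plans
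\cite{ADS,AILP}.

Our argument, for a finite measure, goes as follows. If $f$ cannot be
approximated \emph{in $L^1$} by Lipschitz functions with the right energy,
the Hahn--Banach theorem gives a \emph{bounded} function $h$ and a constant
$L$ such that
\[
\int_X uh\,\d\mm\le L\|\Lip_a(u)\|_q\quad\text{for all }u\in\Lip_b(X),
\qquad
\int_X fh\,\d\mm>L\bigl\||\nabla f|_{w,q}\bigr\|_q .
\]
By homogeneity $h$ can be taken as small as we wish. The first inequality
implies that the segment
\[
\mu_t:=(1+h^-+th)\,\mm,\qquad 0\le t\le1,
\]
is $L$-Lipschitz for the distance $W_p$. Hence it is the family of marginals
of a measure on curves. This measure is a test plan, since the densities are
bounded, and testing $f$ with it contradicts the second inequality. Thus an
explicit segment takes the place of the gradient flow, and none of the
calculus attached to the flow is needed. Currents, reparametrizations and the
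duality between modulus and plans do not appear either. Apart from basic
real and functional analysis, we only quote Kantorovich duality, the gluing
lemma and Prokhorov's theorem.

Most of the ingredients have a history. The idea of arguing by convex duality
is that of \cite{Savare,LP}, which together with \cite{AGS13} are the works
closest to this one. The use of the Hopf--Lax formula to bound the $W_p$
speed of a curve comes from \cite{Kuwada,AGS14,AGS13}; see also
\cite[\S7]{AES}. Linear interpolation of densities goes back to Moser
\cite{Moser}. In smooth spaces it is a known way to bound $W_p$ by a negative
Sobolev norm \cite{DNS,Peyre,Ledoux}, and Ledoux's proof uses the Hopf--Lax
formula as well. The lifting of the segment is a special case of Lisini's
theorem \cite{Lisini}, which we prove for completeness. What seems to be new
is the remark that separation in $L^1$ lets these tools produce a test plan
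directly, and the static Lemma~\ref{le:insertion}, which replaces the
Hamilton--Jacobi equation.

Section~\ref{sec:prelim} fixes the notation and contains the lifting of
curves of measures. Section~\ref{sec:HL} is devoted to
Lemma~\ref{le:insertion}. In Section~\ref{sec:weak} we recall the four
definitions and prove the easy implications among them. The theorem is proved
in Section~\ref{sec:equiv} for finite measures. Section~\ref{sec:ext} extends
it to locally finite measures and to functions which are not integrable.

\section{Preliminary notions}\label{sec:prelim}

Throughout the paper $(X,\sfd)$ is a complete and separable metric space,
$q\in(1,\infty)$ and $p=q/(q-1)$. The Borel measure $\mm$ is locally finite,
that is, every point has a neighbourhood of finite measure. We write
$\|\cdot\|_q$ for the norm of $L^q(X,\mm)$ and agree that $0\cdot\infty=0$.

\subsection{Curves and Lipschitz functions}

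A curve $\gamma\in C([0,1],X)$ is absolutely continuous if there is
$v\in L^1(0,1)$ with $\sfd(\gamma_s,\gamma_t)\le\int_s^tv$ for all $s<t$. The
smallest such $v$ is the metric speed $|\dot\gamma|$, see
\cite[Theorem~1.1.2]{AGS08}. For a Borel function $g:X\to[0,\infty]$ we set
\[
\int_\gamma g:=\int_0^1g(\gamma_t)|\dot\gamma_t|\,\d t .
\]
The curves with $|\dot\gamma|\in L^p(0,1)$ form a Borel set
$AC^p\subset C([0,1],X)$, on which these integrals are Borel functions of
$\gamma$. We put $\e_t(\gamma):=\gamma_t$, and for a finite Borel measure
$\ppi$ concentrated on $AC^p$ we define
\[
\En(\ppi):=\int\!\!\int_0^1|\dot\gamma_t|^p\,\d t\,\d\ppi(\gamma).
\]

Let $\Lip_b(X)$ be the space of bounded Lipschitz functions. The slope and
the asymptotic Lipschitz constant of a Lipschitz function $u$ are the Borel
functions
\[
|\nabla u|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\sfd(x,y)},\qquad
\Lip_a(u)(x):=\lim_{r\downarrow0}\Lip\bigl(u,B_r(x)\bigr),
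\]
both equal to $0$ at isolated points. Clearly $|\nabla u|\le\Lip_a(u)$.
Moreover $\Lip_a$ is subadditive and absolutely homogeneous, it does not
increase under truncation, and
$\Lip_a(uv)\le|u|\Lip_a(v)+|v|\Lip_a(u)$.

\subsection{The distance $W_p$ and the lifting of curves of measures}

For finite Borel measures $\mu,\nu$ on $X$ with the same mass,
$W_p^p(\mu,\nu)\in[0,\infty]$ is the minimum of the integral of $\sfd^p$ over
all couplings of $\mu$ and $\nu$. Call $(\varphi,\psi)\in C_b(X)\times C_b(X)$
\emph{admissible} if
\[
\varphi(x)-\psi(y)\le\frac1p\,\sfd^p(x,y)\qquad\text{for all }x,y\in X.
\]
Kantorovich duality \cite[Theorem~5.10(i)]{Villani} states that
\begin{equation}\label{eq:Kant}
\frac1pW_p^p(\mu,\nu)=\sup\Bigl\{\int_X\varphi\,\d\mu-\int_X\psi\,\d\nu:\
(\varphi,\psi)\text{ admissible}\Bigr\}.
\end{equation}
We also use the gluing lemma \cite[\S5.3]{AGS08}: given probability measures
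$\nu_0,\dots,\nu_N$ and a coupling of each consecutive pair, there is a
probability measure on $X^{N+1}$ whose projections on consecutive pairs of
coordinates are these couplings.

The next statement is a special case of the main result of \cite{Lisini}.

\begin{proposition}[Lifting]\label{prop:lift}
Let $\mu_t$, $t\in[0,1]$, be finite Borel measures with the same mass, such
that $W_p(\mu_s,\mu_t)\le L|t-s|$ for all $s,t$. Then there is a finite
measure $\ppi$ concentrated on $AC^p$ with $\En(\ppi)\le L^p$ and
$(\e_t)_\#\ppi=\mu_t$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that the mass is $1$. Let $D$ be the set of
dyadic rationals in $[0,1]$. For $\omega$ in the Polish space $X^D$, let
$v_n^\omega$ be the step function with value
$2^n\sfd(\omega_{k2^{-n}},\omega_{(k+1)2^{-n}})$ on $(k2^{-n},(k+1)2^{-n})$,
and put $E_n(\omega):=\int_0^1(v_n^\omega)^p\,\d t$. The functions $E_n$ are
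continuous, and $E_n\le E_{n+1}$ by the triangle inequality and convexity.

Glue optimal couplings of the pairs $(\mu_{k2^{-n}},\mu_{(k+1)2^{-n}})$ and
take the product with the remaining $\mu_t$, $t\in D$. This gives a
probability measure $\sigma_n$ on $X^D$ with marginals $\mu_t$ and
$\int E_n\,\d\sigma_n\le L^p$. The sequence $(\sigma_n)$ is tight: if
$K_t\subset X$ are compact and $\sum_{t\in D}\mu_t(X\setminus K_t)<\eps$,
then the compact set $\prod_tK_t$ has $\sigma_n$-measure at least $1-\eps$.
By Prokhorov's theorem there is a weak limit point $\sigma$, and it has the
same marginals. Since $\int E_k\,\d\sigma_n\le L^p$ for $n\ge k$, lower
semicontinuity and monotone convergence give $\int E\,\d\sigma\le L^p$, where
$E:=\sup_kE_k$.

Suppose that $E(\omega)<\infty$, and let $v$ be a weak limit point of
$(v_n^\omega)$ in $L^p(0,1)$. Then $\int_0^1v^p\le E(\omega)$, and
$\sfd(\omega_s,\omega_t)\le\int_s^tv$ for $s<t$ in $D$, because this holds
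with $v_n^\omega$ for all large $n$. As $X$ is complete, $\omega$ extends to
a curve $\gamma^\omega\in AC^p$ with $|\dot\gamma^\omega|\le v$. The map
$\omega\mapsto\gamma^\omega$ is Borel, since $C([0,1],X)$ is separable and
the distance of $\gamma^\omega$ from a fixed curve $\eta$ is
$\sup_{t\in D}\sfd(\omega_t,\eta_t)$. Let $\ppi$ be the image of $\sigma$
under this map. Then $\En(\ppi)\le L^p$, and the identity
$(\e_t)_\#\ppi=\mu_t$ extends from $D$ to $[0,1]$ because both sides are
weakly continuous in $t$.
\end{proof}

\section{Hopf--Lax formula and insertion of Lipschitz functions}\label{sec:HL}

An admissible pair satisfies $\varphi\le\psi$. We show that a Lipschitz
function fits between $\varphi$ and $\psi$, with an energy controlled by the
gap. The function is a Hopf--Lax regularization of $\psi$ at a well chosen
time. This time is selected by differentiating a monotone function, as in
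Struwe's monotonicity trick \cite{Struwe}.

\begin{lemma}[Insertion]\label{le:insertion}
Assume that $\mm$ is finite and let $(\varphi,\psi)$ be admissible. Then
there is $u\in\Lip_b(X)$ such that
\[
\varphi\le u\le\psi,\qquad
\frac1q\int_X\Lip_a(u)^q\,\d\mm\le\int_X(\psi-\varphi)\,\d\mm .
\]
\end{lemma}

\begin{proof}
For $t>0$ set
\[
u_t(x):=\inf_{y\in X}\Bigl\{\psi(y)+\frac{\sfd^p(x,y)}{p\,t^{p-1}}\Bigr\}.
\]
These functions are bounded and nonincreasing in $t$, and
$\varphi\le u_t\le\psi$ for $t\le1$. Given $0<t<s$, define a bounded function
$R\ge0$ by
\[
R^p:=p\,\frac{u_t-u_s}{t^{1-p}-s^{1-p}} .
\]
Let $(y_n)$ be a minimizing sequence for $u_t(x)$. Using $y_n$ as a
competitor for $u_s(x)$ we find
\[
u_s(x)\le u_t(x)-\frac{t^{1-p}-s^{1-p}}p\,\sfd^p(x,y_n)+o(1),
\]
that is, $\limsup_n\sfd(x,y_n)\le R(x)$. Using it as a competitor for
$u_t(z)$ we then find, for all $x,z\in X$,
\begin{equation}\label{eq:HL}
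u_t(z)-u_t(x)\le\limsup_{n\to\infty}
\frac{\sfd^p(z,y_n)-\sfd^p(x,y_n)}{p\,t^{p-1}}
\le\sfd(x,z)\Bigl(\frac{R(x)+\sfd(x,z)}t\Bigr)^{p-1}.
\end{equation}
Since $R$ and $u_t$ are bounded, it follows that $u_t$ is Lipschitz. This
holds for every $t>0$, so $R$ is continuous and \eqref{eq:HL} gives
$\Lip_a(u_t)\le(R/t)^{p-1}$. As $(p-1)q=p$, the function
$F(t):=\int_Xu_t\,\d\mm$ satisfies
\[
\int_X\Lip_a(u_t)^q\,\d\mm\le\frac p{t^p}\,
\frac{F(t)-F(s)}{t^{1-p}-s^{1-p}} .
\]
If $F$ is differentiable at $t$, the right hand side tends to $-qF'(t)$ as
$s\downarrow t$. Now $F$ is nonincreasing, and on $(0,1]$ it lies between
$\int_X\varphi\,\d\mm$ and $\int_X\psi\,\d\mm$. Hence it is differentiable
almost everywhere and $\int_0^1-F'\,\d t\le\int_X(\psi-\varphi)\,\d\mm$. We
can therefore choose $t\in(0,1)$ with
$-F'(t)\le\int_X(\psi-\varphi)\,\d\mm$, and take $u:=u_t$.
\end{proof}

\section{Weak gradients}\label{sec:weak}

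We recall the four definitions as they are given in \cite{AGS13}. In this
section $f:X\to\R$ is Borel, and $g:X\to[0,\infty]$ is Borel with
$\|g\|_q<\infty$. All definitions are built on the inequality
\begin{equation}\label{eq:ug}
|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma g .
\end{equation}
When it holds for all absolutely continuous curves, $g$ is an \emph{upper
gradient} of $f$ \cite{HK}. The slope of a Lipschitz function $u$ satisfies
this inequality with $f=u$, because
$|(u\circ\gamma)'|\le|\nabla u|(\gamma)\,|\dot\gamma|$ a.e.\ in $(0,1)$.

\subsection{Gradients defined by relaxation}

\begin{definition}
Let $f\in L^q(X,\mm)$. We write $g\in G_C(f)$, and call $g$ a
\emph{$q$-relaxed upper gradient}, if there are Borel functions $f_n\to f$ in
$L^q(X,\mm)$ with upper gradients $g_n$ converging weakly in $L^q(X,\mm)$ to
some $\tilde g$, where $\tilde g\le g$ $\mm$-a.e. If this can be done with
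$f_n$ Lipschitz and $g_n=|\nabla f_n|$, we write $g\in G_*(f)$ and call $g$ a
\emph{$q$-relaxed slope}.
\end{definition}

\subsection{Gradients defined along almost every curve}

For a family $\Gamma$ of absolutely continuous curves, $\Mod_q(\Gamma)$ is
the infimum of $\|\rho\|_q^q$ over the Borel functions $\rho:X\to[0,\infty]$
with $\int_\gamma\rho\ge1$ for all $\gamma\in\Gamma$. As observed by Fuglede
\cite{Fuglede},
\begin{equation}\label{eq:Fuglede}
\Mod_q(\Gamma)=0\quad\Longleftrightarrow\quad
\text{there is $\rho\ge0$ with $\|\rho\|_q<\infty$ and
$\int_\gamma\rho=\infty$ on $\Gamma$.}
\end{equation}
Indeed, in one direction one adds competitors with summable norms, and in the
other one uses the competitors $\eps\rho$.

\begin{definition}
We write $g\in G_S(f)$, and call $g$ a \emph{$q$-upper gradient}, if there is
$\tilde f:X\to\R$, equal to $f$ $\mm$-a.e., such that $(\tilde f,g)$
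satisfies \eqref{eq:ug} outside a family of curves of zero $q$-modulus.
\end{definition}

\begin{definition}
A \emph{test plan} is a finite measure $\ppi$ concentrated on $AC^p$ such
that $\En(\ppi)<\infty$ and, for some constant $C$,
$(\e_t)_\#\ppi\le C\mm$ for all $t\in[0,1]$. We write $g\in G_w(f)$, and call
$g$ a \emph{$q$-weak upper gradient}, if \eqref{eq:ug} holds $\ppi$-a.e.\ for
every test plan $\ppi$.
\end{definition}

Requiring test plans to have mass one, as in \cite{AGS13}, would not change
$G_w(f)$. This set is convex, and it is contained in $G_w(f^N)$ for each
truncation $f^N:=\max\{-N,\min\{f,N\}\}$. For a test plan with constant $C$
and a Borel function $\rho\ge0$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int\!\!\int_\gamma\rho\,\d\ppi(\gamma)\le C^{1/q}\,\|\rho\|_q\,\En(\ppi)^{1/p}.
\end{equation}

We denote by $|\nabla f|_{*,q}$, $|\nabla f|_{C,q}$, $|\nabla f|_{S,q}$ and
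$|\nabla f|_{w,q}$ the elements of least $L^q$ norm in the four sets. Their
existence and uniqueness will come out of the proof.

\begin{remark}
In \cite{AGS13} the function $|\nabla f|_{w,q}$ is defined as the weak upper
gradient which is $\mm$-a.e.\ below all the others. If $G_w(f)\ne\emptyset$,
such a function has least norm in $G_w(f)$, so it is the one considered here.
We shall not use pointwise minimality.\hfill$\blacksquare$
\end{remark}

\subsection{The easy inclusions}

The following facts are known \cite{Shan,AGS13}, and we include the usual
arguments.

\begin{proposition}\label{prop:easy}
For $f\in L^q(X,\mm)$ we have
$G_*(f)\subset G_C(f)\subset G_S(f)\subset G_w(f)$.
\end{proposition}

\begin{proof}
The first inclusion holds because slopes are upper gradients.

Let $g\in G_C(f)$, with $f_n,g_n,\tilde g$ as in the definition. We choose a
finite Borel representative of $\tilde g$ with $0\le\tilde g\le g$
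everywhere. By Mazur's lemma, after passing to convex combinations and to a
subsequence, we may assume that $\sum_n\|g_n-\tilde g\|_q<\infty$ and that
$f_n\to f$ outside a Borel null set $Z$. Put
\[
\rho:=\tilde g+\sum_n|g_n-\tilde g|+\infty\cdot\one_Z,
\]
and let $\tilde f:=\limsup_nf_n$ where this is finite, $\tilde f:=0$
elsewhere. By \eqref{eq:Fuglede} it suffices to check \eqref{eq:ug} for
$(\tilde f,g)$ on the nonconstant curves with $\int_\gamma\rho<\infty$. Such
a curve contains a point outside $Z$, and the oscillation of each $f_n$ along
it is at most $\int_\gamma\rho$. So $(f_n)$ is bounded at both endpoints, and
\[
|\tilde f(\gamma_1)-\tilde f(\gamma_0)|\le\limsup_{n\to\infty}\int_\gamma g_n
=\int_\gamma\tilde g\le\int_\gamma g .
\]

Finally, let $g\in G_S(f)$ and let $\ppi$ be a test plan. By
\eqref{eq:Fuglede} and \eqref{eq:Holder}, families of zero modulus are
$\ppi$-negligible. Since $(\e_0)_\#\ppi$ and $(\e_1)_\#\ppi$ are absolutely
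continuous with respect to $\mm$, we also have $\tilde f=f$ at the endpoints
of $\ppi$-a.e.\ curve. Thus $g\in G_w(f)$.
\end{proof}

\section{Equivalence of gradients}\label{sec:equiv}

In this section $\mm$ is finite; the restriction will be removed in
\S\ref{sec:locfin}. The main step is to show that a linear inequality which
holds for Lipschitz functions holds for functions with a weak upper gradient
too.

\begin{proposition}\label{prop:key}
Let $h\in L^\infty(X,\mm)$ and $L\ge0$ satisfy
\begin{equation}\label{eq:dual}
\int_Xuh\,\d\mm\le L\|\Lip_a(u)\|_q\qquad\text{for all }u\in\Lip_b(X).
\end{equation}
Then $\int_Xfh\,\d\mm\le L\|g\|_q$ for every bounded Borel function $f$ and
every $g\in G_w(f)$.
\end{proposition}

\begin{proof}
The choices $u=\pm1$ show that $\int_Xh\,\d\mm=0$. Hence the measures
\[
\mu_t:=\bigl(1+(1-t)h^-+th^+\bigr)\mm,\qquad t\in[0,1],
\]
have the same mass. They satisfy $\mu_t-\mu_s=(t-s)h\mm$ and
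$\mm\le\mu_t\le(1+\|h\|_\infty)\mm$.

Let $s<t$, let $(\varphi,\psi)$ be admissible, and let $u$ be given by
Lemma~\ref{le:insertion}. Using $\mu_s,\mu_t\ge\mm$, then \eqref{eq:dual},
and then Young's inequality, we get
\begin{align*}
\int_X\varphi\,\d\mu_t-\int_X\psi\,\d\mu_s
&=(t-s)\int_Xuh\,\d\mm-\int_X(u-\varphi)\,\d\mu_t-\int_X(\psi-u)\,\d\mu_s\\
&\le(t-s)\int_Xuh\,\d\mm-\int_X(\psi-\varphi)\,\d\mm\\
&\le(t-s)L\|\Lip_a(u)\|_q-\frac1q\|\Lip_a(u)\|_q^q
\ \le\ \frac1pL^p(t-s)^p .
\end{align*}
By \eqref{eq:Kant}, this means that $W_p(\mu_s,\mu_t)\le L(t-s)$. The measure
$\ppi$ of Proposition~\ref{prop:lift} is then a test plan with
$C=1+\|h\|_\infty$ and $\En(\ppi)\le L^p$. So \eqref{eq:ug} and
\eqref{eq:Holder} give
\[
\int_Xfh\,\d\mm=\int\bigl(f(\gamma_1)-f(\gamma_0)\bigr)\,\d\ppi(\gamma)
\le(1+\|h\|_\infty)^{1/q}L\|g\|_q .
\]
The pair $(\eps h,\eps L)$ also satisfies \eqref{eq:dual} for every $\eps>0$.
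We apply the last inequality to it, divide by $\eps$ and let
$\eps\downarrow0$.
\end{proof}

For $\lambda>0$ consider the convex set
\[
\mathcal K_\lambda:=\bigl\{u\in\Lip_b(X)\cap L^q(X,\mm):\
\|\Lip_a(u)\|_q\le\lambda\bigr\}.
\]

\begin{theorem}[Approximation]\label{thm:approx}
If $f\in L^q(X,\mm)$, $g\in G_w(f)$ and $\lambda>\|g\|_q$, then $f$ belongs
to the closure of $\mathcal K_\lambda$ in $L^q(X,\mm)$.
\end{theorem}

\begin{proof}
Since $g\in G_w(f^N)$ and $f^N\to f$ in $L^q(X,\mm)$, we may assume that
$|f|\le N$. Truncation at $\pm N$ maps $\mathcal K_\lambda$ into itself, so
it is enough to show that $f$ is in the closure of $\mathcal K_\lambda$ in
$L^1(X,\mm)$. If it is not, the Hahn--Banach theorem provides
$h\in L^\infty(X,\mm)$ with
\[
0\le S:=\sup_{u\in\mathcal K_\lambda}\int_Xuh\,\d\mm<\int_Xfh\,\d\mm .
\]
For $u\in\Lip_b(X)$ and $r>\|\Lip_a(u)\|_q$ we have
$\lambda u/r\in\mathcal K_\lambda$, so that $\int_Xuh\,\d\mm\le Sr/\lambda$.
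Thus \eqref{eq:dual} holds with $L=S/\lambda$. Proposition~\ref{prop:key}
gives $\int_Xfh\,\d\mm\le S\|g\|_q/\lambda\le S$, a contradiction.
\end{proof}

\begin{theorem}[Equivalence of weak gradients and density in energy]\label{thm:main}
Let $f\in L^q(X,\mm)$. If one of the sets $G_*(f)$, $G_C(f)$, $G_S(f)$,
$G_w(f)$ is nonempty, then all of them are. In this case each has an element
of least norm, unique up to $\mm$-null sets, and
\[
|\nabla f|_{*,q}=|\nabla f|_{C,q}=|\nabla f|_{S,q}=|\nabla f|_{w,q}
\qquad\text{$\mm$-a.e.\ in $X$.}
\]
Moreover, there are $f_n\in\Lip_b(X)\cap L^q(X,\mm)$ satisfying
\eqref{eq:density}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy} the set $G_w(f)$ is nonempty. Let $\ell$ be
the infimum of the norms of its elements. Theorem~\ref{thm:approx} provides
$f_n\in\mathcal K_{\ell+1/n}$ converging to $f$ in $L^q(X,\mm)$. Along a
subsequence, $|\nabla f_n|$ converges weakly in $L^q(X,\mm)$ to some $g$.
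Then $g\in G_*(f)$, so $g$ belongs to all four sets, and
\[
\ell\le\|g\|_q\le\liminf_{n\to\infty}\bigl\||\nabla f_n|\bigr\|_q
\le\limsup_{n\to\infty}\|\Lip_a(f_n)\|_q\le\ell .
\]
Hence $g$ has least norm in $G_w(f)$. It is the only such element, because
$G_w(f)$ is convex and the norm is strictly convex. The same is then true in
the three smaller sets.

The norms of $|\nabla f_n|$ and of $\Lip_a(f_n)$ both tend to $\|g\|_q$. By
uniform convexity, $|\nabla f_n|\to g$ strongly. Finally, since
$|\nabla f_n|\le\Lip_a(f_n)$,
\[
\int_X\bigl(\Lip_a(f_n)-|\nabla f_n|\bigr)^q\,\d\mm
\le\int_X\Lip_a(f_n)^q\,\d\mm-\int_X|\nabla f_n|^q\,\d\mm\longrightarrow0 .
\qedhere
\]
\end{proof}

\section{Further comments and extensions}\label{sec:ext}

\subsection{Locally finite measures}\label{sec:locfin}

To pass to a locally finite measure we only need a cut-off function. If $\mm$
is finite on balls, $(1-\sfd(\cdot,B_r(x_0)))^+$ with $r$ large will do. In
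general we use the familiar device of intersecting shrinking neighbourhoods
of compact sets; a related idea replaces properness in \cite{EB}.

\begin{lemma}\label{le:cutoff}
For $f\in L^q(X,\mm)$ and $\eps>0$ there is a Lipschitz function
$\chi:X\to[0,1]$, whose support is bounded and has finite measure, such that
\[
\|(1-\chi)f\|_q+\|f\Lip_a(\chi)\|_q\le\eps .
\]
\end{lemma}

\begin{proof}
The finite measure $|f|^q\mm$ is tight, so there are nonempty compact sets
$K_j$, $j\ge1$, with $(1+j)\|f\one_{X\setminus K_j}\|_q\le2^{-j}\eps$. Set
\[
\chi_N:=\Bigl(1-\sum_{j=1}^N\eta_j\Bigr)^+,\qquad
\eta_j:=\min\bigl\{1,\,(j\,\sfd(\cdot,K_j)-1)^+\bigr\}.
\]
Each $\eta_j$ is $j$-Lipschitz and vanishes near $K_j$. Hence
$1-\chi_N\le\sum_j\one_{X\setminus K_j}$ and
$\Lip_a(\chi_N)\le\sum_jj\one_{X\setminus K_j}$, and every $\chi_N$ satisfies
the required estimate.

The support of $\chi_N$ lies in the closed bounded set
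\[
A_N:=\{x\in X:\ \sfd(x,K_j)\le2/j\ \text{ for }1\le j\le N\}.
\]
Any sequence with $x_N\in A_N$ for all $N$ is totally bounded, so it has a
limit point, which belongs to $A:=\bigcap_NA_N$. It follows that $A$ is
compact, and that every open set containing $A$ contains some $A_N$. By local
finiteness, one of these open sets has finite measure. We take $\chi:=\chi_N$
for the corresponding $N$.
\end{proof}

\begin{theorem}\label{thm:locfin}
Theorems~\ref{thm:approx} and~\ref{thm:main} hold for every locally finite
measure $\mm$. The approximating functions can be chosen with bounded support
of finite measure.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} used the finiteness of $\mm$ only through
Theorem~\ref{thm:approx}, so we consider the latter. Let
$0<2\eps<\lambda-\|g\|_q$, let $\chi$ be as in Lemma~\ref{le:cutoff}, and let
$\mm'$ be the measure on $X$ obtained by restricting $\mm$ to the support of
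$\chi$. Test plans for $\mm'$ are test plans for $\mm$, so $g$ is a $q$-weak
upper gradient of $f$ with respect to the finite measure $\mm'$. Hence there
are $u_n\in\Lip_b(X)$ with
\[
u_n\to f\ \text{ in }L^q(X,\mm'),\qquad
\|\Lip_a(u_n)\|_{L^q(X,\mm')}\le\|g\|_q+\eps .
\]
We have $\Lip_a(\chi u_n)\le\chi\Lip_a(u_n)+|u_n|\Lip_a(\chi)$, and both
terms vanish outside the support of $\chi$. Therefore
\[
\limsup_{n\to\infty}\|\Lip_a(\chi u_n)\|_q\le\|g\|_q+2\eps<\lambda,\qquad
\lim_{n\to\infty}\|\chi u_n-f\|_q=\|(1-\chi)f\|_q\le\eps .
\]
So $\chi u_n\in\mathcal K_\lambda$ for large $n$, and $\eps$ is arbitrarily
small.
\end{proof}

\subsection{Functions which are not integrable}

When $\mm$ is finite, the relaxed slope is extended in \cite{AGS13} to the
functions $f$ whose truncations all have a $q$-relaxed slope, by declaring it
equal to $|\nabla f^N|_{*,q}$ on $\{|f|<N\}$. It is thus the $\mm$-a.e.\
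limit of $|\nabla f^N|_{*,q}$. The next corollary identifies this limit with
$|\nabla f|_{w,q}$, which is the content of \cite[Theorem~7.3]{AGS13}.

\begin{corollary}
Let $\mm$ be finite and let $f:X\to\R$ be Borel with $G_w(f)\ne\emptyset$.
Then every $f^N$ has a $q$-relaxed slope, $G_w(f)$ has a unique element
$|\nabla f|_{w,q}$ of least norm, and
$|\nabla f^N|_{*,q}\to|\nabla f|_{w,q}$ in $L^q(X,\mm)$.
\end{corollary}

\begin{proof}
Let $\ell$ be the infimum of the norms in $G_w(f)$. Since
$G_w(f)\subset G_w(f^N)$, Theorem~\ref{thm:main} shows that
$g_N:=|\nabla f^N|_{*,q}$ exists, belongs to $G_w(f^N)$ and has norm at most
$\ell$. Let $g$ be any weak limit point of $(g_N)$. By Mazur's lemma there
are convex combinations $\bar g_k$ of $\{g_N\}_{N\ge k}$ with
$\sum_k\|\bar g_k-g\|_q<\infty$. They are $q$-weak upper gradients of the
corresponding combinations of the $f^N$, which converge to $f$ everywhere.
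For a test plan $\ppi$, \eqref{eq:Holder} gives
$\int_\gamma\bar g_k\to\int_\gamma g$ for $\ppi$-a.e.\ $\gamma$. Hence
$g\in G_w(f)$ and $\|g\|_q=\ell$. By strict convexity $g$ is the only element
of least norm, so the whole sequence $(g_N)$ converges weakly to it. Since
$\|g_N\|_q\le\|g\|_q$, the convergence is strong.
\end{proof}

\end{document}
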